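\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\frako}{\mathfrak{o}}
\newcommand{\conn}{\mathrm{conn}}

\DeclareMathOperator{\AST}{AST}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Sp}{Sp}

\begin{document}

\title{Endomorphism fields and normalizers of tori}
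\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Guralnick and Kedlaya which determines the least common multiple of the degrees of the endomorphism fields of $g$-dimensional abelian varieties over number fields. The upper bound comes from a single estimate for a finite $p$-group normalizing a symplectic torus with no zero weight. The same estimate bounds the degree of the connected monodromy field, and hence the order of the component group of the Sato-Tate group.
\end{abstract}

\section{Introduction}

Let $A$ be an abelian variety over a number field $K$. The absolute Galois group $G_K$ acts on the ring $\End(A_{\overline K})$ through a finite quotient, and the corresponding Galois extension $L/K$ is called the \emph{endomorphism field} of $A$. This paper gives a new proof of the sharp divisibility bound for $[L:K]$ in terms of $g = \dim A$.

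We begin with the earlier bound of Silverberg \cite{silverberg}. For a prime $p$, write $v_p$ for the $p$-adic valuation and set
\[
r(g,p) := \sum_{i \geq 0} \left\lfloor \frac{2g}{(p-1)p^i} \right\rfloor = n + v_p(n!),
\qquad n := \left\lfloor \frac{2g}{p-1} \right\rfloor.
\]
By letting $G_K$ act on the $\ell$-torsion of $A$ for varying primes $\ell$, she showed that $[L:K]$ divides $2\prod_p p^{r(g,p)}$. Guralnick and Kedlaya \cite[Theorem~1.2]{gk} then found the exact exponents.

\begin{theorem}[Guralnick--Kedlaya] \label{T:main}
Let $A$ be an abelian variety of dimension $g>0$ over a number field $K$, with endomorphism field $L$. Then $[L:K]$ divides
\[
\prod_p p^{r'(g,p)}, \qquad
r'(g,p) := \begin{cases}
r(g,p)-g-1 & \text{for $p=2$,} \\
\max\{0, r(g,p)-1\} & \text{for $p$ a Fermat prime,} \\
r(g,p) & \text{for all other $p$.}
\end{cases}
\]
Conversely, for every $g$ and $p$, the equality $v_p([L:K]) = r'(g,p)$ holds for some $K$ and $A$.
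\end{theorem}

For $g=1,2,3$ the bound is $2$, $2^4 \cdot 3$, $2^6 \cdot 3^3 \cdot 7$. Since $v_2((2g)!) = g + v_2(g!)$, the exponent of $2$ can be written
\begin{equation} \label{eq:two}
r'(g,2) = 2g - 1 + v_2(g!).
\end{equation}

The proof in \cite{gk} bounds the component group of the algebraic Sato-Tate group, as Fit\'e, Kedlaya, Rotger and Sutherland \cite{fkrs} had done for $g=2$. It reduces to an isotypic representation and then compares the Minkowski bounds of general linear groups over different number fields. For $p=2$, it further separates cases according to how the center of the endomorphism algebra meets $\QQ(\mu_8)$.

Our proof has no such reductions or comparisons. We fix one auxiliary prime $\ell$ for each $p$, and use the centralizer of the endomorphisms in the symplectic group of the Tate module. Because this group contains the circle given by the complex structure, its maximal tori have no zero weight. One of these tori, say $T$, is normalized by a given finite $p$-group $P$ of Galois automorphisms, and it remains to bound the index of $P \cap T$ in $P$ (Theorem~\ref{T:normalizer}). For $p=2$, this takes one count in the Weyl group of $\Sp(2g)$. For a Fermat prime, it rests on the irreducibility of $x^{(p-1)/2}+1$. Applied to the $\ell$-adic monodromy group instead, the argument also recovers the bound of \cite{gk} for Sato-Tate groups (Theorem~\ref{T:conn} and Corollary~\ref{C:AST}).

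The idea of placing a $p$-group in the normalizer of a maximal torus, and estimating the contributions of the torus and the Weyl group separately, goes back to Schur for $\GL(n)$ and is developed for reductive groups by Serre \cite[\S\S 2.2, 3.3, 5]{serre}. We take from there the existence of stable tori (Theorem~\ref{T:stable}), which is our only input for the upper bound in Theorem~\ref{T:main} beyond textbook material. What we add is the use of the absence of zero weights to obtain the savings at $2$ and at Fermat primes.

For sharpness we use the examples of \cite{gk}, namely powers of CM abelian varieties twisted by wreath products; Philip \cite{philip} uses similar twists to produce large finite monodromy. As we are free to enlarge $K$, Hilbert irreducibility supplies the required cocycles and no class field theory is needed.

Finally, one may ask for the largest value of $[L:K]$ in dimension $g$, rather than the least common multiple. That question was settled by R\'emond \cite{remond}, who combines Minkowski's method with deeper results on finite linear groups. We do not address it here.

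\section{Tori}

We first fix the field over which the group theory takes place. The following notation is in force throughout this section and the next.

\begin{defn} \label{D:admissible}
Fix a prime $p$ and a prime $\ell$ which is \emph{admissible} for $p$. This means that $\ell$ generates $(\ZZ/p^2\ZZ)^\times$ if $p$ is odd, and that $\ell \equiv 5 \pmod 8$ if $p=2$. By Dirichlet's theorem, there are infinitely many admissible primes.

Choose $\phi \in \Gal(\overline{\QQ}_\ell/\QQ_\ell)$ inducing $x \mapsto x^\ell$ on the residue field, and let $k$ be the fixed field of $\phi$. Then $k$ has residue field $\FF_\ell$, and $\phi(\zeta) = \zeta^\ell$ for every root of unity $\zeta$ of $p$-power order.

For a torus $T$ over $k$, let $X(T)$ be its group of characters over $\overline k$, written additively. Let $f_T \in \ZZ[x]$ be the characteristic polynomial of $\phi$ on $X(T)$. Since $\phi$ acts with finite order, $f_T$ is a product of cyclotomic polynomials $\Phi_m$. Let $T(k)_p$ be the group of elements of $p$-power order in $T(k)$.
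\end{defn}

The usual point count for tori over finite fields has the following counterpart.

\begin{lemma} \label{L:points}
For $T$ a torus over $k$, the group $T(k)_p$ is finite, and its order is the $p$-part of $f_T(\ell)$. If $p=2$, this order is at most $4^{\dim T}$.
\end{lemma}
\begin{proof}
An element of $p$-power order in $T(\overline k)$ is a homomorphism $t \colon X(T) \to \mu_{p^\infty}$. It is fixed by $\phi$ if and only if $t(\phi\chi) = t(\chi)^\ell$ for all $\chi$, that is, if and only if it factors through $X(T)/(\ell-\phi)X(T)$. This quotient has order $|f_T(\ell)| \neq 0$, which proves the first assertion.

Let $p=2$. Then $v_2(\Phi_1(\ell)) = v_2(\ell-1) = 2$. For $m>1$ we have $\Phi_m(\ell) \equiv \Phi_m(1) \pmod 4$, and $\Phi_m(1)$ is $1$ or a prime, so $v_2(\Phi_m(\ell)) \leq 1$. As $f_T$ has at most $\dim T$ irreducible factors, the second assertion follows.
\end{proof}

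\begin{defn} \label{D:weights}
Reductive groups are understood to be connected. Let $V$ be a vector space over a field of characteristic $0$. A torus in $\GL(V)$ has \emph{no zero weight} if the trivial character does not occur in $V$ over the algebraic closure. A reductive subgroup $H$ of $\GL(V)$ has \emph{no zero weight} if its maximal tori have none.

Maximal tori remain maximal under field extension and are conjugate over an algebraically closed field. So this property of $H$ is unaffected by field extension, and it holds as soon as $H$ contains, over some extension field, one torus with no zero weight.
\end{defn}

We quote a classical result of Borel--Serre and Springer--Steinberg. A proof over an arbitrary field, valid for all supersolvable groups, is given in \cite[\S 3.3, Theorem~$3''$]{serre}.

\begin{theorem} \label{T:stable}
Let $H$ be a reductive group over a field of characteristic $0$, and let $P$ be a finite $p$-group acting on $H$ by automorphisms defined over that field. Then $H$ has a $P$-stable maximal torus defined over that field.
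\end{theorem}

\section{Minkowski's method}

We start with Minkowski's bound (compare \cite[\S 1.3]{serre}), noting what happens when it is attained.

\begin{lemma} \label{L:minkowski}
Suppose that $p$ is odd, and let $P$ be a finite $p$-subgroup of $\GL(2g,k)$. Then $\#P \leq p^{r(g,p)}$. If equality holds and $P \neq 1$, then $P$ contains an element of order $p$ which has every primitive $p$-th root of unity as a simple eigenvalue.
\end{lemma}
\begin{proof}
The matrix entries of $P$ generate a finite extension of $\QQ_\ell$ with residue field $\FF_\ell$, and $P$ preserves a lattice over its ring of integers. The kernel of reduction is a pro-$\ell$ group, so $P$ embeds into $\GL(2g,\FF_\ell)$. By admissibility, $v_p(\ell^i-1)$ equals $1+v_p(i)$ if $p-1$ divides $i$, and $0$ otherwise. Hence
\[
v_p(\#\GL(2g,\FF_\ell)) = \sum_{i=1}^{2g} v_p(\ell^i-1) = r(g,p).
\]

If $\#P = p^{r(g,p)} > 1$, then $2g \geq p-1$ and the image of $P$ is a Sylow subgroup. It therefore contains a conjugate of the companion matrix of $\Phi_p$, extended by an identity block. The corresponding element of $P$ has order $p$. It has the required eigenvalues because distinct $p$-th roots of unity have distinct reductions.
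\end{proof}

We now come to the main estimate.

\begin{theorem} \label{T:normalizer}
Let $V$ be a symplectic space of dimension $2g>0$ over $k$, and let $T \subseteq \Sp(V)$ be a torus with no zero weight. If $P \subset \Sp(V)(k)$ is a finite $p$-group normalizing $T$, then
\[
[P : P \cap T(k)] \leq p^{r'(g,p)}.
\]
\end{theorem}
\begin{proof}
Suppose first that $p=2$, and put $d := \dim T \geq 1$. The centralizer of $T$ in $\Sp(V)$ is reductive and normalized by $P$, so by Theorem~\ref{T:stable} it has a $P$-stable maximal torus $S$. This torus contains $T$ and is maximal in $\Sp(V)$. Its weights on $V_{\overline k}$ are $\pm e_1,\dots,\pm e_g$ for some basis $e_1,\dots,e_g$ of $X(S)$, and $P$ acts on them by signed permutations with kernel $P_0 := P \cap S(k)$. Let $P_1 \subseteq P$ be the subgroup acting by sign changes alone. We bound the three indices in the chain $P \supseteq P_1 \supseteq P_0 \supseteq P \cap T(k)$.
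\begin{itemize}
\item
The group $P/P_1$ embeds into the symmetric group $S_g$.
\item
Each $e_i$ has nonzero restriction to $T$, so a nontrivial sign change acts nontrivially on $X(T) \otimes \QQ \cong \QQ^d$. Commuting involutions are simultaneously diagonalizable, so $[P_1:P_0] \leq 2^d$.
\item
The group $P_0/(P \cap T(k))$ embeds into $(S/T)(k)_2$, which has order at most $4^{g-d}$ by Lemma~\ref{L:points}.
\end{itemize}
In view of \eqref{eq:two}, we obtain
\[
v_2([P : P \cap T(k)]) \leq v_2(g!) + d + 2(g-d) \leq 2g-1+v_2(g!) = r'(g,2).
\]

Suppose next that $p$ is odd and that the claim fails. By Lemma~\ref{L:minkowski}, $p$ must be a Fermat prime, $\#P = p^{r(g,p)} > 1$, and $P \cap T(k) = 1$. It suffices to show that $T(k)_p \neq 1$: then $P \cdot T(k)_p$ is a finite $p$-group larger than $P$, contradicting Lemma~\ref{L:minkowski}.

Take $z \in P$ as in that lemma, and let $\zeta$ be a primitive $p$-th root of unity. The element $z$ permutes the weights of $T$ on $V_{\overline k}$, and these are stable under negation. We claim that $z$ fixes every weight. Otherwise some weight $\chi$ has an orbit of length $p$, and so does $-\chi$. These two orbits are distinct, since $z^i\chi = -\chi$ would give $\chi = z^{ip}\chi = -\chi$. The sum of the weight spaces in each orbit contains the regular representation of $\langle z \rangle$. Thus $\zeta$ is a multiple eigenvalue of $z$, which is a contradiction.

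So $z$ preserves each weight space, and its $\zeta$-eigenline lies in one of them, say with weight $\chi \neq 0$. Put $h := (p-1)/2$, so that $\ell^h \equiv -1 \pmod p$. As $z$ is defined over $k$, the semilinear map $\phi^h$ on $V_{\overline k}$ carries the $\zeta$-eigenline to the $\zeta^{-1}$-eigenline, which therefore has weight $\phi^h\chi$. These two lines pair nontrivially under the symplectic form, so
\[
\phi^h \chi = -\chi.
\]
Hence $f_T$ has a root in common with $x^h+1$. Since $p$ is a Fermat prime, $h$ is a power of $2$, so $x^h+1$ is irreducible over $\QQ$ and divides $f_T$. But $p$ divides $\ell^h+1$, so $T(k)_p \neq 1$ by Lemma~\ref{L:points}.
\end{proof}

\begin{remark}
The hypothesis on weights cannot be dropped. For $g=1$ and $T=1$, the theorem would be contradicted by the quaternion group of order $8$ when $p=2$, and by a cyclic group of order $3$ when $p=3$.
\end{remark}

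\begin{cor} \label{C:compact}
Let $V$ be a symplectic space of dimension $2g>0$ over $\QQ_\ell$, and let $H \subseteq \Sp(V)$ be a reductive subgroup with no zero weight. Let $N \subset \Sp(V)(\QQ_\ell)$ be a compact subgroup normalizing $H$. Then every finite continuous quotient $\Gamma$ of $N/(N \cap H(\QQ_\ell))$ satisfies $v_p(\#\Gamma) \leq r'(g,p)$.
\end{cor}
\begin{proof}
Let $P$ be a Sylow pro-$p$ subgroup of $N$. It maps onto a Sylow $p$-subgroup of $\Gamma$, and it is finite because $N$ has an open pro-$\ell$ subgroup. By Theorem~\ref{T:stable}, $P$ normalizes a maximal torus $T$ of $H_k$. As $P \cap T(k)$ maps trivially to $\Gamma$, Theorem~\ref{T:normalizer} gives the bound.
\end{proof}

\section{Abelian varieties and Sato-Tate groups}

We now apply Corollary~\ref{C:compact} to Tate modules.

\begin{defn}
Let $A$ be an abelian variety of dimension $g>0$ over a number field $K \subset \CC$, and fix a polarization defined over $K$. Its Riemann form makes $V := H_1(A(\CC),\QQ)$ a symplectic space. For each prime $\ell$, we identify $V_\ell := V \otimes \QQ_\ell$ with the rational Tate module. This gives a representation $\rho_\ell \colon G_K \to \GSp(V_\ell)(\QQ_\ell)$ whose multiplier is the cyclotomic character.
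\end{defn}

\begin{lemma} \label{L:galois}
Let $F/K$ be a finite Galois extension. Suppose that for each prime $\ell$ there is a reductive subgroup $H_\ell \subseteq \Sp(V_\ell)$ with no zero weight, normalized by $\rho_\ell(G_K)$, such that $\rho_\ell^{-1}(H_\ell(\QQ_\ell))$ fixes $F$ pointwise. Then $[F:K]$ divides $\prod_p p^{r'(g,p)}$.
\end{lemma}
\begin{proof}
Given $p$, choose an admissible prime $\ell$ which is unramified in $F/\QQ$, and put $K' := K(\mu_{\ell^\infty})$. Since $\QQ(\mu_{\ell^\infty})/\QQ$ is totally ramified at $\ell$, it is linearly disjoint from $F$. Hence $G_{K'} \to \Gal(F/K)$ is surjective. The group $N := \rho_\ell(G_{K'})$ is a compact subgroup of $\Sp(V_\ell)(\QQ_\ell)$, and by hypothesis the surjection factors through $N/(N \cap H_\ell(\QQ_\ell))$. Now apply Corollary~\ref{C:compact}.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{T:main}]
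Put $D := \End(A_{\overline K}) \otimes \QQ \subseteq \End(V)$, and let $H$ be the identity component of the centralizer of $D$ in $\Sp(V)$; this is the Lefschetz group of $A$.

The algebra $D$ is semisimple and stable under the symplectic adjoint $\dagger$, which induces the Rosati involution. So the commutant $D'$ of $D$ in $\End(V)$ is also semisimple and $\dagger$-stable. The centralizer $\{x \in D' : x^\dagger x = 1\}$ is then, over $\CC$, a product of general linear, orthogonal and symplectic groups. Thus $H$ is reductive.

The unit circle acts on $V_\RR = \operatorname{Lie} A(\CC)$ through the complex structure. This action commutes with $D$, preserves the Riemann form, and has weights $\pm 1$. Thus $H$ has no zero weight.

Finally, for $\sigma \in G_K$ and $\alpha \in D$ we have
\[
\rho_\ell(\sigma)\, \alpha\, \rho_\ell(\sigma)^{-1} = \sigma(\alpha)
\]
in $\End(V_\ell)$. So $\rho_\ell(G_K)$ normalizes $H_\ell := H_{\QQ_\ell}$. Moreover, if $\rho_\ell(\sigma) \in H_\ell(\QQ_\ell)$, then $\sigma$ fixes $D$ and hence $L$. Lemma~\ref{L:galois} with $F=L$ completes the proof.
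\end{proof}

The rest of this section concerns Sato-Tate groups and is not needed for Theorem~\ref{T:main}.

\begin{defn} \label{D:monodromy}
Let $\calG_\ell \subseteq \GSp(V_\ell)$ be the Zariski closure of $\rho_\ell(G_K)$. We use the following known properties.
\begin{itemize}
\item
The kernel of the surjection $G_K \to \pi_0(\calG_\ell)$ does not depend on $\ell$ (Serre; see \cite[Proposition~3.2]{zywina}). Its fixed field is the \emph{connected monodromy field} $K^{\conn}$.
\item
The group $\calG_\ell^\circ$ is reductive \cite{faltings} and contains the scalars \cite{bogomolov}.
\item
The Hodge--Tate decomposition gives a cocharacter $\mu$ of $\calG_\ell$ over $\CC_\ell$ whose weights on $V_\ell$ are $0$ and $1$, each with multiplicity $g$ (see \cite{pink}).
\end{itemize}
The \emph{Sato-Tate group} of $A$, in the sense of \cite{fkrs}, is a maximal compact subgroup of the complex points of $\calG_\ell \cap \Sp(V_\ell)$, for some embedding $\QQ_\ell \hookrightarrow \CC$. Its component group is $\Gal(K^{\conn}/K)$ \cite[\S 3]{bk}.
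\end{defn}

\begin{theorem} \label{T:conn}
The degree $[K^{\conn}:K]$ divides $\prod_p p^{r'(g,p)}$.
\end{theorem}
\begin{proof}
The group $H_\ell := (\calG_\ell \cap \Sp(V_\ell))^\circ$ is normal in $\calG_\ell$, hence reductive. The cocharacter $t \mapsto t^{-1}\mu(t)^2$ of $\calG_\ell$ has weights $\pm 1$ and determinant $1$. The determinant is the $g$-th power of the multiplier and $\GG_m$ is connected, so this cocharacter lands in $H_\ell$. Thus $H_\ell$ has no zero weight. Since $H_\ell \subseteq \calG_\ell^\circ$, Lemma~\ref{L:galois} applies with $F = K^{\conn}$.
\end{proof}

The version proved in \cite{gk} concerns the algebraic Sato-Tate group $\AST(A) := \calG \cap \Sp(V)$, where $\calG \subseteq \GSp(V)$ is the motivic Galois group of $A$ for absolute Hodge cycles.

\begin{cor} \label{C:AST}
The order of $\pi_0(\AST(A))$ divides $\prod_p p^{r'(g,p)}$.
\end{cor}
\begin{proof}
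The Hodge cocharacter splits the multiplier $\calG_\CC \to \GG_m$. So $\calG_\CC \cong \AST(A)_\CC \times \GG_m$ as varieties, and $\calG$ and $\AST(A)$ have the same number of geometric components. The natural map $\pi_0(\calG_\ell) \to \pi_0(\calG)$ is surjective (see the proof of the main theorem of \cite{cc}, where this step is unconditional). Now apply Theorem~\ref{T:conn}.
\end{proof}

\section{Lower bounds}

It remains to show that each exponent in Theorem~\ref{T:main} is attained. We use twists, as in \cite{fkrs,gk}.

\begin{lemma} \label{L:twist}
Let $B$ be an abelian variety over a number field $K_0$, with endomorphism field $L_0$. Put $\Delta := \Gal(L_0/K_0)$, and let $G$ be a finite $\Delta$-stable subgroup of $\Aut(B_{L_0})$. Let $\Gamma$ be the image of $G \rtimes \Delta$ under its action
\begin{equation} \label{eq:twist}
(x,\delta) \cdot \alpha = x\, \delta(\alpha)\, x^{-1}
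\end{equation}
on $\End(B_{L_0})$. Then for some finite extension $K/K_0$, there is a twist $A$ of $B_K$ whose endomorphism field has Galois group $\Gamma$ over $K$.
\end{lemma}
\begin{proof}
Embed $G \rtimes \Delta$ into a symmetric group $S_m$. By Hilbert irreducibility, there is an $S_m$-extension $F/K_0$ linearly disjoint from $L_0$. Using this embedding and the projection to $\Delta$, view $G \rtimes \Delta$ as a subgroup of $S_m \times \Delta = \Gal(FL_0/K_0)$, and let $K$ be its fixed field. Then $(x,\delta) \mapsto x$ is a $1$-cocycle from $\Gal(FL_0/K)$ to $\Aut(B_{FL_0})$. Galois descent gives a twist $A$ of $B_K$, and the Galois action on $\End(A_{\overline K}) \cong \End(B_{L_0})$ is given by \eqref{eq:twist}.
\end{proof}

\begin{proof}[Proof of sharpness in Theorem~\ref{T:main}]
Given the upper bound, it suffices to find data as in Lemma~\ref{L:twist} with $\dim B = g$ and $v_p(\#\Gamma) \geq r'(g,p)$.

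For $p=2$, let $B$ be the $g$-th power of the elliptic curve $y^2 = x^3-x$ over $K_0 = \QQ$. Then $L_0 = \QQ(i)$ and $\End(B_{L_0}) = \Mat_g(\ZZ[i])$, with $\Delta$ acting by complex conjugation. Let $G = \mu_4 \wr S_g$ be the group of invertible monomial matrices. Elements of $G \rtimes \Delta$ outside $G$ act nontrivially on the center, so the kernel of \eqref{eq:twist} is the group $\mu_4$ of scalars in $G$. Hence $\#\Gamma = 2 \cdot 4^{g-1} g!$, whose valuation is $r'(g,2)$ by \eqref{eq:two}.

For $p$ odd, put $n := \lfloor 2g/(p-1) \rfloor$; there is nothing to prove if $n=0$. Let $u$ be the odd part of $p-1$, and let $M$ be the subfield of index $u$ in $\QQ(\mu_p)$. Since $u$ is odd, complex conjugation does not fix $M$, so $M$ is a CM field. By the theory of complex multiplication \cite{shimura}, there is an abelian variety $B_0$ of dimension $(p-1)/(2u)$ over a number field on which the ring of integers $\frako_M$ acts. The ring $\ZZ[\mu_p]$ is generated over $\frako_M$ by one element, so it is free of rank $u$ over $\frako_M$. This gives embeddings
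\[
G := \mu_p \wr S_n \hookrightarrow \GL(un, \frako_M) \hookrightarrow \Aut(B_0^{un}).
\]
Take $B := B_0^{un} \times B'$, where $B'$ is any abelian variety of dimension $g - n(p-1)/2 \geq 0$ over a number field, and let $G$ act trivially on $B'$. Choose $K_0$ so large that $B$ and all of its endomorphisms are defined over $K_0$.

An element of the kernel of $G \to \Gamma$ commutes with $\Mat_{un}(\frako_M)$, so it is a scalar in $\mu_p \cap M$. This intersection is trivial unless $u=1$, which happens exactly when $p$ is a Fermat prime. Since $v_p(\#G) = n + v_p(n!) = r(g,p)$, we get $v_p(\#\Gamma) \geq r'(g,p)$ in both cases.
\end{proof}

\end{document}
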